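\documentclass{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Word equations with solutions of any rank]{Independent systems of word equations\\ with solutions of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether the size of an independent system of word equations is bounded in terms of the number $n$ of unknowns. We do not settle this, but we prove bounds for every $n$ and for solutions of every rank. If independence is witnessed by morphisms whose nonempty images have lengths within a factor $K$ of each other, then the system has at most $(nK)^{O(n^2)}$ equations, however long they are. Leaving one image unrestricted costs only a factor logarithmic in the length of the equations. We also give bounds in terms of compressed size, and show that every subset of $w_1^*\cdots w_k^*$ has a test set of size $k^{O(k)}$.
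\end{abstract}

\maketitle

\section{Introduction}

How many word equations in $n$ unknowns can be independent? By the theorem of Albert and Lawrence \cite{AL} and Guba \cite{Guba}, only finitely many. Whether the number is bounded by a function of $n$ is a long-standing open problem, see \cite{KS}. Independent systems of size $\Theta(n^4)$ were constructed in \cite{KP}.

Work on upper bounds has concentrated on solutions of the maximal rank $n-1$. For these, Saarela \cite{Saarela} encoded equations by polynomials and obtained a bound quadratic in the length of the shortest equation. Holub and \v Zemli\v cka \cite{HZ} made it linear. For three unknowns, where all nonperiodic solutions of a nontrivial equation have maximal rank, Nowotka and Saarela proved first a logarithmic bound \cite{NS18} and then the bound $18$ \cite{NS22}. Hamai \cite{Hamai} has recently found four independent equations in three unknowns, and has announced that this is optimal. From four unknowns on, there are solutions of intermediate rank, and none of these results applies to them.

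In this paper we make no assumption on the rank, and restrict the proportions of the solutions instead. Each equation of an independent system has a \emph{witness}, a morphism that solves all the other equations but not this one. Suppose that the lengths of the nonempty images of each witness are within a factor $K$ of each other. We show that the system then has at most $(nK)^{O(n^2)}$ equations, whatever the lengths of the equations and of the witnesses. If the longest image is exempt from the condition, the bound is multiplied by the logarithm of the length of the longest equation (Theorem~\ref{main}). We also bound the size of the system when its equations, or its witnesses, are built by a bounded number of concatenations and arbitrary powers (Theorem~\ref{compressed}). The same argument bounds test sets of bounded languages (Theorem~\ref{bounded}), a special case proposed in \cite{wiki}. These are partial results, and the general question remains open even for $n=4$.

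Section~2 collects definitions and some linear algebra. In Section~3 we recode words so that all unknowns of comparable length turn into linear forms. What remains is an equation in at most one unknown, whose constants are vectors (Theorem~\ref{linearization}). Section~4 treats such equations by the polynomial method. Its main point is that solutions of nearly equal lengths satisfy a common linear recurrence, although they need not be periodic (Lemma~\ref{gap}). The bounds are derived in the last section.

\section{Chains of word equations}

Let $\Xi$ be a set of $n\ge 2$ unknowns. An \emph{equation} is a pair $E=(u,v)$ of words over $\Xi$, and its length is $|E|=|uv|$. A morphism $h:\Xi^*\to\Sigma^*$ \emph{solves} $E$ if $h(u)=h(v)$. A system is \emph{independent} if each of its equations has a witness.

A \emph{chain} of length $m$ is a sequence of pairs $(E_j,h_j)$, $j=1,\dots,m$, such that $h_j$ solves $E_1,\dots,E_{j-1}$ but not $E_j$. We again call the morphisms $h_j$ witnesses. An independent system with its witnesses is a chain in any order, so it is enough to bound chains. We shall constantly use the fact that a subsequence of a chain is a chain. The same terminology applies to the vector equations of Section~3.

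Positions in words are counted from $0$. Following \cite{Saarela}, a word $w=a_0a_1\cdots a_{r}$ whose letters are rational numbers is represented by the polynomial
\[P(w)=\sum_s a_st^s .\]
Then $P(ww')=P(w)+t^{|w|}P(w')$. The map $P$ is injective on words of a given length, and also on words with nonzero letters. For nonzero $f\in\Q(t)$, let $\ord f$ be its order at $t=0$. If a nonempty sum of nonzero terms vanishes, then the least order is attained by at least two of them.

\begin{lemma}\label{linear}
Consider a chain of length $m$. Suppose that there are vectors $\lambda_j\in\Q^N$ and sets $S_i\subseteq\Q^N$, each of them a subspace or empty, such that the $j$th witness solves the $i$th equation if and only if $\lambda_j\in S_i$. Then $m\le N+1$.
\end{lemma}
\begin{proof}
The sets $S_1,\dots,S_{m-1}$ contain $\lambda_m$, so they are subspaces. The sequence $\Q^N$, $S_1$, $S_1\cap S_2$, \dots, $S_1\cap\dots\cap S_{m-1}$ is strictly decreasing.
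\end{proof}

\begin{lemma}\label{first}
Let $c_1,\dots,c_r\in\Q^d$. As $\lambda$ ranges over $\Q^d$, the least $s$ such that $\lambda\cdot c_s\ne0$ takes at most $d$ values.
\end{lemma}
\begin{proof}
For such an $s$, the vector $c_s$ is not in the span of $c_1,\dots,c_{s-1}$.
\end{proof}

The remaining two lemmas are needed only for the results on compressed words and bounded languages.

\begin{lemma}\label{cover}
Let $e_1,\dots,e_m\in\Q^d$. Suppose that each set $I$ of at least two indices contains an index $j$ such that the points $e_i$, $i\in I\setminus\{j\}$, are covered by at most $B$ proper affine subspaces of the affine hull of $\{e_i\mid i\in I\}$. Then $m\le (B+1)^d$.
\end{lemma}
\begin{proof}
We show by induction on $r$ that $|I|\le(B+1)^r$ if the hull has dimension $r$. If $|I|\ge2$, then the hypothesis forces $r\ge1$ and gives $|I|\le 1+B(B+1)^{r-1}\le (B+1)^r$.
\end{proof}

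\begin{lemma}\label{sums}
Let $e_1,\dots,e_m\in\Z^d$, and let each of $F_1,\dots,F_m$ be a function of the form
\[e\mapsto\sum_{\nu=1}^{r}c_\nu t^{\alpha_\nu\cdot e},\qquad c_\nu\in\Q(t),\quad \alpha_\nu\in\Z^d .\]
If $F_j(e_j)\ne0$ for all $j$, and $F_j(e_i)=0$ for $i<j$, then $m\le\left(\binom r2+1\right)^d$.
\end{lemma}
\begin{proof}
Let $I$ be a set of indices with the largest element $j$, and let $H$ be the affine hull of the corresponding points. In $F_j$, merge terms whose exponents differ by a constant on $H$, and discard zero terms. Some term remains, since $F_j(e_j)\ne0$. At each $e_i$, $i\in I\setminus\{j\}$, two of the remaining terms have the same order. For a given pair of terms, this condition defines a proper affine subspace of $H$. Now use Lemma~\ref{cover}.
\end{proof}

\section{Word equations and vector equations}

Let $h$ be a morphism with at least one nonempty image, and let $l_1\le\dots\le l_r$ be the lengths of its nonempty images. The \emph{ratio} of $h$ is $l_r/l_1$. Its \emph{reduced ratio} is $l_{r-1}/l_1$, or $1$ if $r=1$.

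A \emph{vector equation} of dimension $N$ is a pair $(U,V)$ of words over $\Q^N\cup\{z\}$. The vectors are called \emph{constants}. A \emph{substitution} is a pair $\sigma=(\lambda,\zeta)$, where $\lambda\in\Q^N$ is nonzero and $\zeta$ is a nonempty word over $\Q$. It acts as the morphism
\[z\mapsto\zeta,\qquad c\mapsto\lambda\cdot c\quad(c\in\Q^N),\]
where the number $\lambda\cdot c$ is a single letter. It solves $(U,V)$ if $\sigma(U)=\sigma(V)$. The \emph{length} of $\sigma$ is $|\zeta|$.

Fix an integer $K\ge1$ and put
\[M=33K^2(n+2),\qquad N=2M(n+1)^2+n+3 .\]
The aim of this section is the following reduction.

\begin{theorem}\label{linearization}
Morphisms of reduced ratio at most $K$ can be divided into at most $2^n(n+1)(M+1)^{(n+1)^2}$ types so that the following holds for each type. To each morphism $h$ of the type we can assign a substitution $\sigma_h$, and to each $u\in\Xi^*$ a word $\widetilde u$ over $\Q^N\cup\{z\}$ with at most $(2M+1)(|u|+1)$ constants, so that
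\[h(u)=h(v)\quad\text{if and only if}\quad\sigma_h(\widetilde u)=\sigma_h(\widetilde v).\]
If the type contains a morphism of ratio at most $K$, then $z$ occurs in no $\widetilde u$.
\end{theorem}

We shall mark positions of a word by a local rule, so that long unmarked stretches are periodic. This device is known from string algorithms, compare the synchronizing sets of \cite{KK}. Treating the lengths of periodic stretches as linear forms is a standard idea for word equations, see for example \cite{Jez}.

Let $h$ have reduced ratio at most $K$. We delete the unknowns erased by $h$ from all words. Replacing each letter by its eighth power does not change which equations are solved. We may therefore suppose that the shortest image has length $4\beta$ with $\beta$ even. Extend $h$ to a new symbol $\#$ by $h(\#)=\$^{4\beta}$, where $\$$ is a new letter. At most one unknown has an image longer than $4K\beta$. If there is one, we call it \emph{long} and denote it by $z$.

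The \emph{short words} are the images of all symbols other than $z$, including $\#$, together with the prefix and the suffix of $h(z)$ of length $4\beta$. A \emph{brick} is a factor of length $\beta$ of a short word, starting at a position divisible by $\beta$. There are at most $4K(n+2)$ bricks.

For a word $u$, consider the infinite word $W=h(\#u)\,\$\$\$\cdots$. A position $s<|h(\#u)|$ of $W$ is a \emph{mark} if $s=0$, or if one of the following holds:
\begin{itemize}
\item[(a)] some brick occurs at $s$, and that brick occurs at none of the positions $s+1,\dots,s+\beta/2$;
\item[(b)] no brick occurs at any of the positions $s+1,\dots,s+2\beta$.
\end{itemize}
The \emph{label} of a position is the factor of $W$ of length $4\beta$ starting there. Conditions (a) and (b) depend only on the label. The \emph{gap} of a mark is its distance to the next mark, or to $|h(\#u)|$ if it is the last one. Number the possible labels by distinct integers. The \emph{code} of $u$ is the word over $\Z$ that lists, for each mark from left to right, the number of its label and then its gap.

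\begin{lemma}\label{code}
Words $u$ and $v$ have the same code if and only if $h(u)=h(v)$.
\end{lemma}
\begin{proof}
The code depends only on $h(u)$. For the converse, let $s$ be a mark with gap $g$. It is enough to show that its label and $g$ determine the factor of length $g$ at $s$. This is clear if $g\le4\beta$, so let $g>4\beta$.

Since (b) fails at $s+1$, a brick occurs at one of the positions $s+2,\dots,s+2\beta+1$. Let $s_0$ be the first such position and $f$ the brick. Both can be read from the label of $s$. Since (a) fails strictly between $s$ and $s+g$, the brick $f$ occurs at some positions $s_0<s_1<\dots<s_r$ with $s_r\ge s+g$ and $s_{i+1}-s_i\le\beta/2$. In particular, the least period $\pi$ of $f$ is at most $\beta/2$. Consecutive occurrences overlap in at least $\pi$ letters, so the whole factor from $s_0$ to $s_r+\beta$ has period $\pi$. It begins with $f$, and is therefore determined.
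\end{proof}

A mark lying in the image of an occurrence of $z$ is \emph{inner} if its label lies entirely in that image. All other marks are \emph{outer}.

\begin{lemma}\label{outer}
Consider an occurrence of a symbol $x$ in $\#u$, and let $y$ be the symbol following it in $\#u\#$. The image of this occurrence contains at most $M$ outer marks. Their labels, and their offsets from the beginning of the image, depend only on $h$, $x$ and $y$.
\end{lemma}
\begin{proof}
The label of each position of $h(x)$ lies in $h(xy)$, and the position $0$ is involved exactly when $x=\#$. This gives the second claim.

The outer marks lie in a short word that is a suffix of $h(x)$. Bricks start in it at the multiples of $\beta$ as long as they fit, and another brick starts at the beginning of $h(y)$. Consecutive ones among these starts are less than $2\beta$ apart, so no outer mark satisfies (b). Two marks satisfying (a) for the same brick are more than $\beta/2$ apart. Each brick thus accounts for at most $8K$ outer marks, and there are at most $32K^2(n+2)+1\le M$ in total.
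\end{proof}

\begin{proof}[Proof of Theorem \ref{linearization}]
The type of $h$ consists of the following data:
\begin{itemize}
\item the set of erased unknowns;
\item the long unknown, provided that it exists and its image has an inner mark;
\item for each pair $(x,y)$, the number of outer marks in Lemma~\ref{outer}.
\end{itemize}
The number of types is as claimed.

Let $\lambda$ list, in a fixed order, the lengths of the images (including $h(\#)$), the offsets of the first and the last inner mark, and the offset and the label number of each outer mark of each pair $(x,y)$. Padded with zeros, this is a nonzero vector in $\Q^N$. If there are inner marks, each occurrence of $z$ contributes to the code a factor running from the label of its first inner mark to the label of its last one. This factor is the same for all occurrences, and we denote it by $\zeta$. If there are none, let $\zeta$ be the letter $0$. Put $\sigma_h=(\lambda,\zeta)$.

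Consider a letter of the code of $u$ outside these copies of $\zeta$. If it is a label number, it is a coordinate of $\lambda$. If it is a gap, it is the difference of two positions. Each of them is an outer mark, a first or last inner mark, or $|h(\#u)|$, and hence a sum of coordinates of $\lambda$. In either case the letter equals $\lambda\cdot c$ for a vector $c$. These vectors, their order, and the places of the copies of $\zeta$ among them depend only on $u$ and on the type. They define a word $\widetilde u$ such that $\sigma_h(\widetilde u)$ is the code of $u$. Each symbol of $\#u$ contributes at most $2M+1$ constants. The equivalence follows from Lemma~\ref{code}. Finally, a morphism of ratio at most $K$ has no long unknown.
\end{proof}

\section{Vector equations and polynomials}

In this section, $N\ge1$ is arbitrary. The \emph{weight} of a word over $\Q^N\cup\{z\}$ with $a$ constants and $b$ occurrences of $z$ is the monomial $t^aZ^b$. For such a word $U$, put
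\[C_U=\sum_{U'c}\operatorname{weight}(U')\,c\in\Q[t,Z]^N,\qquad D_U=\sum_{U'z}\operatorname{weight}(U')\in\Q[t,Z],\]
where the sums run over the prefixes of $U$ ending with a constant and with $z$, respectively. If $\sigma=(\lambda,\zeta)$ has length $\ell$, then
\begin{equation}\label{eval}
P(\sigma(U))=\lambda\cdot C_U(t,t^\ell)+P(\zeta)\,D_U(t,t^\ell).
\end{equation}
For $E=(U,V)$, let $C_E=C_U-C_V$ and $D_E=D_U-D_V$.

We call $E$ \emph{linear} if its two sides have the same length and have $z$ at the same places. Such an equation is just a system of homogeneous linear conditions on $\lambda$. Any other equation prescribes $\zeta$ from both ends.

\begin{lemma}\label{ends}
Let $E$ be a vector equation that is not linear. There are vectors $p_0,p_1,\dots$ and $q_1,q_2,\dots$ such that, for each solution $(\lambda,\zeta)$ of length $\ell$ and each $0\le s<\ell$, the letter of $\zeta$ at position $s$ is
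\[\lambda\cdot p_s=\lambda\cdot q_{\ell-s}.\]
Moreover, $D_E(t,t^\ell)\ne0$ if $E$ has a solution of length $\ell$.
\end{lemma}
\begin{proof}
We may assume that $E$ has a solution. Remove from the two sides the longest prefixes that form a linear equation. Since substitutions erase nothing, neither remainder is empty. Up to symmetry, the remainders are $zU'$ and $BV'$, where $B$ is a nonempty word of constants and $V'$ is empty or begins with $z$. For any solution $\sigma=(\lambda,\zeta)$, the word $\zeta$ is then a prefix of $\sigma(B)\zeta$, and hence of $\sigma(BBB\cdots)$. This gives the vectors $p_s$. The vectors $q_s$ are obtained in the same way from the right end.

The contributions of the removed prefixes to $D_E(t,t^\ell)$ cancel. The first letter of $zU'$ contributes a monomial of smaller degree than any other remaining occurrence of $z$. Hence $D_E(t,t^\ell)\neq0$.
\end{proof}

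For ordinary equations in one unknown, two solutions of nearly equal lengths force a short period. Periodicity of this kind is behind the logarithmic bounds in \cite{LP,NS18}. It is not available here, because different solutions give different values to the constants. The next lemma uses a linear recurrence instead. Its last step compares the lowest monomials of totally ordered families, as in \cite{Saarela} and \cite{HZ}.

\begin{lemma}\label{gap}
Let $(E_j,\sigma_j)$, $j=1,\dots,m$, be a chain of vector equations of dimension $N$ whose witnesses all solve a fixed equation that is not linear. Suppose that the witnesses have pairwise distinct lengths, the largest being at most $1+\frac1{N+2}$ times the smallest. Then $m<(N^2+1)(N+1)$.
\end{lemma}
\begin{proof}
Write $\sigma_i=(\lambda_i,\zeta_i)$, $\ell_i=|\zeta_i|$, $P_i=P(\zeta_i)$ and $\kappa=N^2+1$. Suppose that $m\ge\kappa(N+1)$. Choose a subspace $S$ of the least dimension $d$ for which the set $I=\{i\mid\lambda_i\in S\}$ has at least $\kappa(d+1)$ elements. Then $d\ge1$, and a proper subspace of $S$ contains $\lambda_i$ for fewer than $\kappa d$ indices. Therefore
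\begin{equation}\label{span}
\text{the vectors $\lambda_i$, $i\in I$, span $S$ after the removal of any $\kappa$ indices.}
\end{equation}
Fix a basis of $S$. Replace each $\lambda_i$, $i\in I$, by its coordinates, and each constant by its dot products with the basis vectors. This does not change the words $\sigma_i(U)$, and we may regard $S$ as the whole space $\Q^d$. From now on $i\in I$. Let $\ell$ be the least of the lengths $\ell_i$, and put
\[\delta_i=\ell_i-\ell,\qquad\Delta=\max_i\delta_i,\qquad T=(d+1)\Delta.\]
By the assumptions, $\Delta\ge1$ and $T+\Delta\le\ell$.

First we show that the rows $(\lambda_i,-t^{\delta_i}\lambda_i)$ form a matrix of rank $2d$ over $\Q(t)$. Let $\varphi,\psi\in\Q[t]^d$ satisfy $\lambda_i\cdot\varphi=t^{\delta_i}\lambda_i\cdot\psi$ for all $i$. If the two sides are nonzero, then
\[\delta_i=\ord(\lambda_i\cdot\varphi)-\ord(\lambda_i\cdot\psi).\]
By Lemma~\ref{first}, each of the two orders takes at most $d$ values. The numbers $\delta_i$ are distinct, so both sides vanish for all but $d^2$ indices, and \eqref{span} gives $\varphi=\psi=0$. We can thus choose $2d$ rows with a nonzero determinant $R\in\Q[t]$. Only $d$ columns involve $t$, so $R$ and all its cofactors have degree at most $d\Delta$.

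Next we find $f,g\in\Q[t]^d$ of degree less than $T$ such that
\begin{equation}\label{recurrence}
R\,P_i=\lambda_i\cdot\left(f+t^{\ell_i}g\right)\qquad\text{for all $i\in I$.}
\end{equation}
With the vectors from Lemma~\ref{ends}, put
\[\mathbf p=\sum_{s=0}^{\ell-1}p_st^s,\qquad\mathbf q=\sum_{s=0}^{\ell-1}q_{\ell-s}t^s .\]
All exponents of $P_i-\lambda_i\cdot\mathbf p$ lie in $[\ell,\ell+\Delta)$, and all exponents of $P_i-t^{\delta_i}\lambda_i\cdot\mathbf q$ lie in $[0,\Delta)$. Hence those of $\lambda_i\cdot\mathbf p-t^{\delta_i}\lambda_i\cdot\mathbf q$ lie in the union of the two intervals. Cramer's rule for the chosen rows now yields
\[R\,\mathbf p=f+t^\ell f',\qquad R\,\mathbf q=g'+t^\ell g,\]
where $f,f',g,g'\in\Q[t]^d$ have degree less than $T$. The difference of the two sides of \eqref{recurrence} can be written in two ways:
\[R\,(P_i-\lambda_i\cdot\mathbf p)+\lambda_i\cdot(t^\ell f'-t^{\ell_i}g)
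=R\,(P_i-t^{\delta_i}\lambda_i\cdot\mathbf q)+\lambda_i\cdot(t^{\delta_i}g'-f).\]
The left side is divisible by $t^\ell$, and the right side has degree less than $T+\Delta\le\ell$. Both are therefore zero, which proves \eqref{recurrence}.

Finally, let $j$ be the least element of $I$, and let $E_j=(U,V)$. Put
\[F_U=R\,C_U+(f+Zg)D_U\in\Q[t,Z]^d,\]
define $F_V$ in the same way, and let $F=F_U-F_V$. By \eqref{eval} and \eqref{recurrence},
\begin{equation}\label{F}
\lambda_i\cdot F(t,t^{\ell_i})=R\,\bigl(P(\sigma_i(U))-P(\sigma_i(V))\bigr).
\end{equation}
Each monomial of $F_U$ has the form $t^{a+s}Z^b$, where $t^aZ^b$ is the weight of a prefix of $U$ and $0\le s<T$. If $t^{a'+s'}Z^{b'}$ is another one and $b<b'$, then $a\le a'$. Since $T<\ell_i$, we get
\[a+s+b\ell_i<a'+s'+b'\ell_i .\]
So if the monomials of $F_U$ are ordered first by the exponent of $Z$ and then by that of $t$, their degrees increase strictly after any of the substitutions $Z\mapsto t^{\ell_i}$. The same holds for $F_V$. We can therefore divide the monomials of $F$ into two disjoint lists, each having this property.

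Let $i\ne j$. Then $\sigma_i$ solves $E_j$, and \eqref{F} vanishes. Suppose that $\lambda_i\cdot F$ is a nonzero element of $\Q[t,Z]$. In each list, take the first monomial whose coefficient is not orthogonal to $\lambda_i$. For the lowest term to cancel, both these monomials must exist and must get the same degree under $Z\mapsto t^{\ell_i}$. By Lemma~\ref{first}, there are at most $d^2$ possible pairs of monomials, and each pair allows at most one value of $\ell_i$. Hence $\lambda_i\cdot F=0$ for all $i\in I$ with at most $d^2+1\le\kappa$ exceptions, and \eqref{span} gives $F=0$.

By \eqref{F}, we have $P(\sigma_j(U))=P(\sigma_j(V))$. Since $E_j$ has two solutions of different lengths, $U$ and $V$ have the same weight, and $|\sigma_j(U)|=|\sigma_j(V)|$. Thus $\sigma_j$ solves $E_j$, a contradiction.
\end{proof}

\begin{remark}
The conclusion of Lemma~\ref{ends} does not force periodicity, even when it holds for all lengths. Take $\lambda=(1,\ell)$, $p_s=(s,0)$ and $q_s=(-s,1)$. Then $\zeta$ consists of the distinct letters $0,1,\dots,\ell-1$. Still,
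\[(1-t)^2P(\zeta)=\lambda\cdot\bigl((t,0)+t^\ell(-t,\,t-1)\bigr),\]
which is a relation of the form \eqref{recurrence}.
\end{remark}

\begin{theorem}\label{vector}
A chain of vector equations of dimension $N$ whose sides have at most $\Lambda\ge1$ constants each has length $O(N^5\log 2\Lambda)$.
\end{theorem}
\begin{proof}
We may assume that the chain is longer than $N+2$. By Lemma~\ref{linear}, one of its first $N+2$ equations, say $E_0$, is not linear. Discard the first $N+2$ members. All remaining witnesses solve $E_0$.

At most $N+1$ of them have any given length $\ell$. Indeed, by Lemma~\ref{ends}, the letters of $\zeta$ are then fixed linear forms in $\lambda$, and Lemma~\ref{linear} applies.

At most $N+1$ of them have a length $\ell>2\Lambda$. To see this, let $E$ be an equation of the chain. For such $\ell$, the images of its sides have the same length if and only if the sides have the same weight. Since $D_{E_0}(t,t^\ell)\ne0$, we can eliminate $P(\zeta)$ from \eqref{eval}. The images have the same polynomial if and only if
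\[\lambda\cdot(C_ED_{E_0}-C_{E_0}D_E)(t,t^\ell)=0.\]
The polynomial in parentheses has degree at most $2\Lambda$ in $t$, so its monomials stay distinct under $Z\mapsto t^\ell$. The condition therefore says that $\lambda$ is orthogonal to all its coefficients. Again Lemma~\ref{linear} applies.

Finally, $[1,2\Lambda]$ is covered by $O(N\log2\Lambda)$ intervals of the form $[a,(1+\frac1{N+2})a]$. Keep one witness of each length and use Lemma~\ref{gap}. It shows that each interval contains $O(N^3)$ lengths of witnesses, and hence accounts for $O(N^4)$ witnesses.
\end{proof}

\section{Independent systems of word equations}

We now combine the two previous sections. The bounds are stated for chains, so they hold in particular for independent systems.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that the following holds for each integer $K\ge1$ and each chain $(E_j,h_j)$, $j=1,\dots,m$, in $n$ unknowns.
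\begin{itemize}
\item[(1)] If all witnesses have ratio at most $K$, then $m\le(nK)^{cn^2}$.
\item[(2)] If all witnesses have reduced ratio at most $K$, and all equations have length at most $L\ge2$, then $m\le(nK)^{cn^2}\log_2L$.
\end{itemize}
\end{theorem}
\begin{proof}
Split the chain according to the types of the witnesses. By Theorem~\ref{linearization}, there are $(nK)^{O(n^2)}$ parts, and each gives a chain of vector equations of dimension $N=O(n^3K^2)$. In case (1), these equations do not contain $z$, and each part has at most $N+1$ members by Lemma~\ref{linear}. In case (2), use Theorem~\ref{vector} with $\Lambda=(2M+1)(L+1)$.
\end{proof}

The first bound is a uniform version of the compactness property for solutions of bounded ratio.

\begin{corollary}
Each system in $n$ unknowns, finite or infinite, has a subsystem of at most $(nK)^{cn^2}$ equations with the same solutions of ratio at most $K$.
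\end{corollary}
\begin{proof}
Start with the empty subsystem. As long as it has a solution of ratio at most $K$ that fails some equation of the system, add that equation. This builds a chain.
\end{proof}

\begin{remark}
The examples mentioned in the introduction satisfy our hypotheses. The systems of size $\Theta(n^4)$, in the form given in \cite{KS}, have witnesses of ratio $5$. The four equations of \cite{Hamai} have witnesses of reduced ratio $1$.
\end{remark}

We turn to bounds that put no condition on lengths. A \emph{program} of size $k$ is a sequence of nonempty words $w_1,\dots,w_k$ in which each $w_r$ is a letter, a product $w_aw_b$, or a power $w_a^e$, with $a,b<r$ and $e\ge1$ arbitrary. Its \emph{shape} is the list of these rules with the exponents omitted. An equation has \emph{compressed size} at most $k$ if its nonempty sides occur in one program of size $k$. The compressed size of a morphism is defined in the same way from its nonempty images.

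\begin{lemma}\label{program}
Let $w_1,\dots,w_k$ be a program, let $g$ be a nonerasing morphism into words over $\Q$, and put $l=(|g(w_1)|,\dots,|g(w_k)|)$. Let $Q$ be the product of the polynomials $1-t^{l_a}$ over all rules $w_r=w_a^e$. Then each $Q\,P(g(w_s))$ is a sum of at most $2^k$ terms $\pm P(g(x))\,t^{\alpha\cdot l}$. The signs, the letters $x$ and the vectors $\alpha\in\Z^k$ depend only on $s$ and on the shape.
\end{lemma}
\begin{proof}
Use induction on $k$. If $w_k$ is a letter, expand $Q$. If $w_k=w_aw_b$, use $P(g(w_k))=P(g(w_a))+t^{l_a}P(g(w_b))$. If $w_k=w_a^e$, use
\[(1-t^{l_a})P(g(w_k))=(1-t^{l_k})P(g(w_a)),\]
and multiply the earlier expressions by $1-t^{l_a}$. The bound on the number of terms at most doubles.
\end{proof}

\begin{theorem}\label{compressed}
A chain in $n$ unknowns has length at most $2^{O(nk^2)}$ if
\begin{itemize}
\item[(1)] all its equations have compressed size at most $k$, or
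\item[(2)] all its witnesses have compressed size at most $k$.
\end{itemize}
\end{theorem}
\begin{proof}
At the cost of a factor $2^n$, assume that all witnesses erase the same unknowns, and delete these from the equations. This does not increase the compressed size. Rename the letters of each witness to $1,2,\dots$, so that $P$ is injective. At the cost of a further factor $2^{O(nk^2)}$, assume that all the programs have the same shape, and that the sides, or the images, occur at the same places in them.

(1) Let $e_i\in\Z^{nk}$ list the numbers of occurrences of each unknown in each word of the program for $E_i$. For $g=h_j$, the vector $l$ in Lemma~\ref{program} is a linear function of $e_i$. Hence $h_j$ solves $E_i$ if and only if $F_j(e_i)=0$, for a function $F_j$ as in Lemma~\ref{sums} with $2^{k+1}$ terms. That lemma gives the bound $2^{(2k+1)nk}$.

(2) Let $e_i\in\Z^k$ list the lengths of the words of the program for $h_i$. Lemma~\ref{program}, with $g$ the identity, gives
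\[Q_i\,P(h_i(x))=\sum_{\nu=1}^{2^k}c_{x,\nu}\,t^{\alpha_{x,\nu}\cdot e_i},\]
where $Q_i\ne0$, and the integers $c_{x,\nu}$ and vectors $\alpha_{x,\nu}$ do not depend on $i$. For any word $u$, therefore,
\[Q_i\,P(h_i(u))=\sum_{x,\nu}c_{x,\nu}\sum_{u'x\text{ prefix of }u}t^{\alpha_{x,\nu}\cdot e_i+|h_i(u')|}.\]
The exponents are linear functions of $e_i$. Those of one inner sum form a family whose values increase strictly with $|u'|$ at every $e_i$.

Let $I$ be a set of indices with the least element $j$, let $H$ be the affine hull of the corresponding points, and let $E_j=(u,v)$. In the expression for $Q_i\,(P(h_i(u))-P(h_i(v)))$, merge terms whose exponents coincide on $H$, and discard zero terms. Some term remains, since $h_j$ does not solve $E_j$. At each $e_i$, $i\in I\setminus\{j\}$, the least value is attained by two distinct remaining exponents. Each of them is the first remaining member of one of at most $n2^{k+1}$ families. Hence Lemma~\ref{cover} applies with $d=k$ and $B=\binom{n2^{k+1}}2$.
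\end{proof}

Recall that a \emph{test set} of a language is a subset such that any two morphisms agreeing on the subset agree on the whole language.

\begin{theorem}\label{bounded}
For any words $w_1,\dots,w_k$, each subset of $w_1^*\cdots w_k^*$ has a test set of at most $(2k^2+k+1)^k$ words.
\end{theorem}
\begin{proof}
Let $g$ be a morphism into words over the positive integers. For $1\le r\le k$, put $\xi_r=P(g(w_r))/(1-t^{|g(w_r)|})$, or $\xi_r=0$ if $g(w_r)$ is empty. Let $\xi_0=\xi_{k+1}=0$. Then
\[P\bigl(g(w_1^{a_1}\cdots w_k^{a_k})\bigr)=\sum_{r=0}^k(\xi_{r+1}-\xi_r)\,t^{a_1|g(w_1)|+\dots+a_r|g(w_r)|}.\]
The difference of these expressions for two morphisms is a function of $(a_1,\dots,a_k)$ as in Lemma~\ref{sums}, with $2k+1$ terms. Choose words of the language one by one. As long as the chosen words do not form a test set, take two morphisms that agree on them but not on the language, and add a word on which they differ. By Lemma~\ref{sums}, this stops after at most $\bigl(\binom{2k+1}2+1\bigr)^k$ steps.
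\end{proof}

We end with an example of what lies beyond these results. In four unknowns $x,y,z,z'$, consider the equation $(zz',w)$, where $w$ is a long word over $\{x,y\}$. Map $x$ and $y$ to distinct letters. Each factorization of the image of $w$ then gives a solution, and in most of them two unknowns are long. The image of $z$ is prescribed from the left end only, so the argument leading to \eqref{recurrence} does not apply. To extend the logarithmic bound of Theorem~\ref{main} to all systems, one would have to handle witnesses with two or more long unknowns.

\end{document}
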